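\documentclass[11pt]{amsart}
\usepackage[a4paper,text={155mm,230mm},centering]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\title{Linear bordism over binate groups from truncated cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

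\begin{document}

\begin{abstract}
Cha and Lim proved that a closed manifold over a Baumslag-Dyer-Heller
acyclic group is bordant to a trivial end by a bordism of linear
complexity. We give a short proof by writing the bordism down. It consists
of one truncated cube for each top simplex of the barycentric subdivision,
together with some cylinders. The same manifold works for every binate
group and every map to its classifying space. The result covers all
dimensions, oriented or not, and arbitrary PL triangulations. A variant of
the construction proves the smooth version. We also obtain an explicit
linear bound for the Cheeger-Gromov $L^2$ $\rho$-invariants of arbitrary
regular covers, without using acyclic groups.
\end{abstract}

\maketitle

\section{Introduction and main results}

Gromov~\cite{Gro} proposed to measure the size of the objects whose
existence is guaranteed by algebraic topology. One of his questions is
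whether a null-cobordant manifold bounds a manifold of comparable size.
Size is understood as follows.

\begin{definition}
For a triangulated PL manifold $M$, let $\Delta(M)$ be the number of its
simplices of all dimensions. For a compact smooth manifold $M$, let $V(M)$
be the infimum of the volumes of Riemannian metrics with injectivity radius
at least $1$ and $|{\sec}|\le 1$. If there is a boundary, the metric must be
a product on a collar of length~$1$, and the injectivity radius is measured
after extending this collar to infinity.
\end{definition}

Null-cobordisms of almost linear size were found by Chambers, Dotterrer,
Manin and Weinberger~\cite{CDMW} in the smooth case, and by Manin and
Weinberger~\cite{MW} for PL manifolds of bounded local geometry.

Cha and Lim~\cite{CL} isolated the part of the problem that concerns the
fundamental group. A manifold is \emph{over} a group $\Gamma$ if it comes
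with a map to $B\Gamma$. A \emph{bordism from $M$ to a trivial end} is a
bordism over $\Gamma$ from $M$ to a manifold on which this map is constant.
Such a bordism exists whenever $\Gamma$ is acyclic, and they asked the
following.

\begin{question}[\cite{CL}]\label{q:linear}
Let $M$ be a closed $n$-manifold over an acyclic group, $n>1$. Can a bordism
from $M$ to a trivial end be chosen with complexity at most $C(n)$ times
that of~$M$?
\end{question}

\subsection{Linear bordism over binate groups}

Baumslag, Dyer and Heller~\cite{BDH} embedded each group $G$ in an acyclic
group $\cA(G)$. The main theorem of~\cite{CL} answers
Question~\ref{q:linear} affirmatively for these groups. The purpose of this
paper is to give a simple proof of that theorem. We use just one property of
$\cA(G)$, namely that it is \emph{binate} (Definition~\ref{def:binate}).

\begin{theoremalpha}\label{thm:PL}
Let $\Gamma$ be a binate group, for instance $\cA(G)$ for any group~$G$, and
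let $M$ be a closed triangulated PL $n$-manifold over~$\Gamma$. There is a
triangulated PL bordism $W$ over $\Gamma$ from $M$ to a trivial end with
\[
  \Delta(W)\le 4^{n+2}\,\bigl((n+2)!\bigr)^2\cdot\Delta(M).
\]
The trivial end is a copy of $M$, and both ends carry the given
triangulation. The bordism is oriented if $M$ is.
\end{theoremalpha}

For $\Gamma=\cA(G)$ this gives \cite[Theorem~A]{CL}. Other binate groups
include the group of compactly supported homeomorphisms of $\R^k$;
see~\cite{FLM} for more examples.

\begin{remark}\label{rem:bounded}
No bound on the local geometry of $M$ is assumed. If each vertex of $M$ does
lie in at most $\ell$ simplices, then each vertex of $W$ lies in at most
$C(n)\cdot\ell$ simplices. The triangulated manifold $W$ depends only on the
triangulation of $M$, and not on $\Gamma$ or on the map $M\to B\Gamma$.
\end{remark}

\begin{remark}
The proof in~\cite{CL} starts from the controlled chain homotopies
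of~\cite{Cha}. It develops simplicial transversality and uses it to push the
manifold down the skeleta of $B\Gamma$, one dimension at a time. When the
map is injective on $\pi_1$, there are more geometric constructions of
linear bordisms, over other groups: Lim and Weinberger~\cite{LW} use
relative hyperbolization, and Lim~\cite{Lim26} uses asphericalization.
Our constant has logarithm $2n\log n+O(n)$, as does that of~\cite{Lim26}.
For the construction of~\cite{CL}, the estimate given in~\cite{Lim26} is
$O(n^3\log n)$.
\end{remark}

\subsubsection*{Method of the proof}

Put $[N]=\{1,\dots,N\}$. For a group or a based space $Y$ and a subset
$S\subset[N]$, define the \emph{partial diagonal}
$\delta_S\colon Y\to Y^N$ as the map whose $i$th coordinate is the identity
for $i\in S$ and trivial for $i\notin S$. The proof has two steps.

First, for $N=n+1$, we glue truncated $N$-cubes into a manifold $D$ whose
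boundary consists of $2^N$ copies $M_S$ of $M$, one for each corner of the
cube. For any map $f\colon M\to Y$, the maps $\delta_S\circ f$ on the $M_S$
extend over~$D$. Second, if $H$ is a finitely generated subgroup of a binate
group $\Gamma$, we find a homomorphism $H^N\to\Gamma$ under which the partial
diagonals become conjugate in pairs, except for two. One exception is the
inclusion of $H$ and the other is trivial. Joining the paired boundary
components of $D$ by cylinders produces~$W$.

The ingredients have a long history. The manifold $D$ is an instance of
Davis's reflection construction~\cite{Dav}. Cube complexes with prescribed
vertex links are used by Gaifullin~\cite{Gai}, and the removal of cone points
to obtain a bordism is a step in relative hyperbolization~\cite{DJW}, on
which \cite{LW} is based. The sum $\sum_S(-1)^{|S|}\delta_S$ is the modified
diagonal of Gross and Schoen~\cite{GS}. Our reason for its vanishing is the
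classical compression of the diagonal into the fat wedge from
Lusternik-Schnirelmann theory~\cite[Chapter~X]{Whi}. The second step iterates
the conjugacy that underlies the acyclicity proofs in~\cite{BDH,Var,Ber}.
The contribution here is to combine these into a single explicit bordism.

\subsubsection*{Smooth quantitative bordism}

A smooth model of $D$ yields the following, which for $\Gamma=\cA(G)$ is
\cite[Theorem~B]{CL}. The proof uses neither triangulations nor smoothing
theory.

\begin{theoremalpha}\label{thm:smooth}
Let $M$ be a closed smooth $n$-manifold over a binate group~$\Gamma$. There
is a smooth bordism $W$ over $\Gamma$ from $M$ to a trivial end with
$V(W)\le C(n)\cdot V(M)$, where $C(n)$ depends only on~$n$. The bordism is
oriented if $M$ is.
\end{theoremalpha}

\subsection{\texorpdfstring{An explicit bound for $L^2$
$\rho$-invariants}{An explicit bound for L2 rho-invariants}}

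Cheeger and Gromov~\cite{CG} proved analytically that the invariants
$\rho^{(2)}(M,\phi)$ of a smooth $(4k-1)$-manifold are bounded independently
of the homomorphism $\phi\colon\pi_1(M)\to G$. A bound linear in the number
of simplices is due to Cha~\cite{Cha} in dimension three, and to Cha and
Lim~\cite[Theorem~C]{CL} in general. It follows from the first step of our
proof alone.

\begin{theoremalpha}\label{thm:rho}
Let $M$ be a closed oriented triangulated PL $(4k-1)$-manifold with $m$
top-dimensional simplices. For every homomorphism $\phi$ from $\pi_1(M)$ to
a group,
\[
  |\rho^{(2)}(M,\phi)|\le 4^k\binom{4k}{2k}(4k)!\cdot m .
\]
If $\dim M=3$, then $|\rho^{(2)}(M,\phi)|\le 120\,m$.
\end{theoremalpha}

In dimension three the coefficient in~\cite{Cha} is $363090$; it was lowered
in~\cite{Lim21}. For injective $\phi$, the coefficient $12$ is stated
in~\cite{LW}.

\subsubsection*{Organization of the paper}

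Section~\ref{sec:cubes} constructs $D$, and Section~\ref{sec:groups} contains
the group theory. They are combined in Section~\ref{sec:PL} to prove
Theorem~\ref{thm:PL}. Sections~\ref{sec:smooth} and~\ref{sec:rho} prove
Theorems~\ref{thm:smooth} and~\ref{thm:rho}. The theorems can be proved one
component at a time and are trivial for a point, so from now on $M$ is
closed, connected, and of dimension $n\ge1$.

\section{Cobordism from truncated cubes}\label{sec:cubes}

\subsection{Reflection cobordisms and partial diagonals}

The following definition makes sense in the PL and the smooth category.

\begin{definition}\label{def:reflection}
A \emph{reflection cobordism of order $N$} for $M$ is a compact
$(n+1)$-manifold $D$ with continuous maps $q\colon D\to M$ and
$y_1,\dots,y_N\colon D\to\R$ satisfying the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\partial D=\bigsqcup_{S\subset[N]}M_S$, and $q$ maps each
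  $M_S$ isomorphically onto~$M$. On $M_S$ we have $y_i>0$ for $i\in S$ and
  $y_i<0$ for $i\notin S$.
\item\label{R2} For each $i$, the set $q(y_i^{-1}(0))$ is contained in a
  finite disjoint union $U_i$ of closed balls in~$M$.
\item\label{R3} If $M$ is oriented, then $D$ is oriented and $q|_{M_S}$ has
  degree $(-1)^{|S|}$.
\end{enumerate}
\end{definition}

We identify each $M_S$ with $M$ by means of~$q$.

\begin{lemma}\label{lem:extend}
Let $D$ be a reflection cobordism of order $N$, and let $f\colon M\to Y$ be a
map to a path connected based space. There is a map $F\colon D\to Y^N$ whose
restriction to $M_S$ is homotopic to $\delta_S\circ f$ for every~$S$.
\end{lemma}

\begin{proof}
The restriction of $f$ to $U_i$ is null-homotopic. By homotopy extension, $f$
is homotopic to a map $f_i$ that sends $U_i$ to the basepoint~$*$. Define the
$i$th coordinate of $F$ by
\[
  F_i(w)=
  \begin{cases}
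    f_i(q(w)) & \text{if } y_i(w)\ge0,\\
    * & \text{if } y_i(w)\le0.
  \end{cases}
\]
By~\ref{R2} the two formulas agree where $y_i=0$. By~\ref{R1}, the
restriction of $F_i$ to $M_S$ is $f_i$ if $i\in S$ and is constant otherwise.
\end{proof}

\subsection{The PL construction}\label{subsec:PLmodel}

Let $K$ be a PL triangulation of $M$, let $L$ be its barycentric subdivision,
and put $N=n+1$. Give the barycenter of each $(i-1)$-simplex of $K$ the
\emph{color}~$i$. Every $n$-simplex $\sigma$ of $L$ then has exactly one
vertex $v_i(\sigma)$ of each color $i\in[N]$.

Take one cube $\{\sigma\}\times[-1,1]^N$ for each $n$-simplex $\sigma$
of~$L$, and form a cube complex $X$ by the identifications
\begin{equation}\label{eq:glue}
  (\sigma,y)\sim(\sigma',y)\quad\text{if }v_i(\sigma)=v_i(\sigma')
  \text{ for all $i$ with }|y_i|<1 .
\end{equation}
The coordinates $y_i$ are well defined on $X$, so each cube is embedded. The
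vertices of $X$ are the $2^N$ corners $\epsilon\in\{\pm1\}^N$, which are
shared by all the cubes. Cutting off the corners of the cube leaves the
convex polytope
\[
  P=\Bigl\{y\in[-1,1]^N \Bigm| \sum_i(1-|y_i|)\ge\tfrac12\Bigr\}.
\]
Let $D\subset X$ be the union of the truncated cubes $\{\sigma\}\times P$,
and define $q\colon D\to M$ by
\[
  q(\sigma,y)=\frac{\sum_i(1-|y_i|)\,v_i(\sigma)}{\sum_i(1-|y_i|)}\in\sigma .
\]
This respects~\eqref{eq:glue}.

\begin{proposition}\label{prop:PLmodel}
The triple $(D,q,y)$ is a PL reflection cobordism of order $n+1$ for~$M$. If
$M$ is oriented, then $D$ has an orientation reversing involution.
\end{proposition}

\begin{proof}
Realize $L$ in Euclidean space with its vertices as the standard basis
vectors, and let $cL=\{tx\mid x\in M,\ t\ge0\}$ be the infinite cone. For a
corner $\epsilon$, consider the open subset of $X$ on which
$y_i\ne-\epsilon_i$ for all~$i$. These subsets cover~$X$. On the one
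belonging to $\epsilon$, define a map to $cL$ by
\begin{equation}\label{eq:chart}
  (\sigma,y)\longmapsto\sum_i(1-\epsilon_iy_i)\,v_i(\sigma).
\end{equation}
The sum of the coordinates of color $i$ of the image determines $y_i$, and
the $i$th term is nonzero exactly when $|y_i|<1$. So two points have the same
image exactly when they are identified by~\eqref{eq:glue}. The map is affine
on each cube. It is therefore a PL homeomorphism onto the open subset of $cL$
where all coordinates are less than~$2$, and it sends $\epsilon$ to the cone
point.

The complement of the cone point in $cL$ is PL homeomorphic to $M\times\R$.
Hence $X$ is a PL manifold away from its vertices. To obtain $D$ we remove,
in each chart~\eqref{eq:chart}, the open cone $\{tx\mid t<\frac12\}$. These
$2^N$ cones have disjoint closures in~$X$. So $D$ is a compact PL manifold
with one boundary component $\{\frac12x\mid x\in M\}$ for each~$\epsilon$.
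Call it $M_S$, where $S=\{i\mid\epsilon_i=1\}$. On $M_S$ we have
$\epsilon_iy_i\ge\frac12$, and $q$ is twice the chart~\eqref{eq:chart}. This
proves~\ref{R1}.

If $y_i=0$, then the barycentric coordinate of $q(\sigma,y)$ at $v_i(\sigma)$
is at least $1/N$. For a vertex $v$ of $L$, the points of $M$ with
$v$-coordinate at least $1/N$ form a shrunken copy of the star of $v$, which
is a PL ball. Two vertices of the same color lie in no common simplex, so
their balls are disjoint. This proves~\ref{R2}.

Suppose $M$ is oriented. Let $s(\sigma)=\pm1$ be the sign of the ordering
$v_1(\sigma),\dots,v_N(\sigma)$, and orient $\{\sigma\}\times P$ by
$s(\sigma)$ times the standard orientation of~$\R^N$. Two truncated cubes
share a facet only when their simplices share a facet. In that case the
simplices have opposite signs and the gluing is the identity in~$y$. Thus we
have oriented~$D$. The involution $y_i\mapsto-y_i$ reverses this orientation,
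commutes with $q$, and exchanges $M_S$ with $M_{S\cup\{i\}}$ for $i\notin S$.
So~\ref{R3} holds, after reversing the orientation of $D$ if necessary.
\end{proof}

For example, if $M$ is a circle, then $D$ is a surface made of octagons, with
four boundary circles. If $f$ represents $g\in\pi_1(Y)$, then the map $F$ of
Lemma~\ref{lem:extend} sends these circles to loops representing $(1,1)$,
$(g,1)$, $(1,g)$ and $(g,g)$.

\section{Baumslag-Dyer-Heller groups and partial diagonals}
\label{sec:groups}

Two homomorphisms to $\Gamma$ are \emph{conjugate} if they differ by an inner
automorphism of~$\Gamma$.

\begin{definition}[\cite{Var,Ber}]\label{def:binate}
A group $\Gamma$ is \emph{binate}, or \emph{pseudo-mitotic}, if for every
finitely generated subgroup $\Lambda$ there is a homomorphism
$\nu\colon\Lambda\times\Lambda\to\Gamma$ such that $\nu(g,1)=g$ for all
$g\in\Lambda$, and the homomorphisms $g\mapsto\nu(1,g)$ and
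$g\mapsto\nu(g,g)$ are conjugate.
\end{definition}

The group $\cA(G)$ is the union of a chain
$G\subset\bA(G)\subset\bA^2(G)\subset\cdots$ of iterated \emph{mitoses}
\cite[Section~5]{BDH}. By the definition of a mitosis, $\bA(G)$ contains
elements $s$ and $d$ such that
\[
  [g,h^s]=1\quad\text{and}\quad g^d=g\,g^s\qquad\text{for all }g,h\in G,
\]
where exponents denote conjugation. Hence $\nu(g,h)=g\,h^s$ is a homomorphism
$G\times G\to\bA(G)$ with $\nu(g,1)=g$, $\nu(1,g)=g^s$ and $\nu(g,g)=g^d$.
Any finitely generated subgroup of $\cA(G)$ lies in some $\bA^k(G)$. Applying
the formula to $\bA^k(G)\subset\bA^{k+1}(G)$ shows that $\cA(G)$ is binate.

\begin{lemma}\label{lem:pairing}
Let $H$ be a finitely generated subgroup of a binate group $\Gamma$, and let
$N\ge1$. There is a homomorphism $\mu\colon H^N\to\Gamma$ such that
$\mu\delta_{\{1\}}$ is the inclusion, and $\mu\delta_S$ is conjugate to
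$\mu\delta_{S\cup\{1\}}$ for every nonempty $S\subset\{2,\dots,N\}$.
\end{lemma}

\begin{proof}
For $N=1$ take the inclusion. Suppose $\mu$ is given for $N$, and choose
elements $a_S\in\Gamma$ that conjugate $\mu\delta_S$ to
$\mu\delta_{S\cup\{1\}}$. Let $\Lambda$ be generated by $\mu(H^N)$ and the
$a_S$. It is finitely generated and contains~$H$. Take $\nu$ as in
Definition~\ref{def:binate} and put
\[
  \mu'(h_1,\dots,h_{N+1})=\nu\bigl(\mu(h_1,\dots,h_N),\,h_{N+1}\bigr).
\]
For $S\subset[N]$ we have
\[
  \mu'\delta_S(h)=\mu\delta_S(h),\qquad
  \mu'\delta_{S\cup\{N+1\}}(h)=\nu\bigl(\mu\delta_S(h),h\bigr).
\]
The first formula settles all sets not containing $N+1$. If
$S\subset\{2,\dots,N\}$ is nonempty, the second shows that $\nu(a_S,1)$
conjugates $\mu'\delta_{S\cup\{N+1\}}$ to $\mu'\delta_{S\cup\{1,N+1\}}$. The
only remaining pair is $\mu'\delta_{\{N+1\}}(h)=\nu(1,h)$ and
$\mu'\delta_{\{1,N+1\}}(h)=\nu(h,h)$. These are conjugate by the choice
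of~$\nu$.
\end{proof}

\section{Quantitative PL bordism}\label{sec:PL}

\subsection{Construction of the bordism}

The next proposition holds in both categories. Given a reflection cobordism
$D$ of order $N$, let $W(D)$ be obtained by attaching, for each nonempty
$S\subset\{2,\dots,N\}$, a cylinder $M\times I$ that joins $M_S$ to
$M_{S\cup\{1\}}$. There are $2^{N-1}-1$ cylinders, and
$\partial W(D)=M_{\{1\}}\sqcup M_\emptyset$.

\begin{proposition}\label{prop:bordism}
If $\Gamma$ is binate, then for every $f\colon M\to B\Gamma$ there is a map
$W(D)\to B\Gamma$ that equals $f$ on $M_{\{1\}}$ and is constant on
$M_\emptyset$. If $M$ is oriented, then $W(D)$ is an oriented bordism between
these two copies of~$M$.
\end{proposition}

\begin{proof}
The image $H$ of $\pi_1(M)$ in $\Gamma$ is finitely generated, and $f$
factors up to homotopy through a map $f_0\colon M\to BH$. Apply
Lemma~\ref{lem:extend} to $f_0$, take $\mu$ from Lemma~\ref{lem:pairing}, and
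form the composition
\[
  D\xrightarrow{\ F\ }(BH)^N=B(H^N)\xrightarrow{\ B\mu\ }B\Gamma .
\]
On $M_S$ it is homotopic to $B(\mu\delta_S)\circ f_0$. Conjugate
homomorphisms induce homotopic maps of classifying spaces, so the composition
extends over every cylinder. It is homotopic to $f$ on $M_{\{1\}}$ and
null-homotopic on $M_\emptyset$. By homotopy extension we can make it equal
to $f$ on the former and constant on the latter.

In the oriented case, \ref{R3} says that $M_S$ and $M_{S\cup\{1\}}$ have
opposite orientations whenever $1\notin S$. So the orientation of $D$ extends
over the cylinders, and $\partial W(D)=-M\sqcup M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PL}}

Let $K$ be the given triangulation of $M$, with $m\le\Delta(M)$ simplices of
dimension~$n$. Let $L$, $P$, $D$ and $N=n+1$ be as in
Section~\ref{subsec:PLmodel}. By Propositions~\ref{prop:PLmodel}
and~\ref{prop:bordism}, $W(D)$ is a bordism over $\Gamma$ from $M$ to a
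trivial end, oriented if $M$ is. It remains to triangulate it and count.

The complex $L$ has $N!\,m$ top simplices. For each of them, $W(D)$ contains
one copy of $P$ and $2^{N-1}-1$ prisms $\Delta^n\times I$. These polytopes
are embedded, and they are glued by affine isomorphisms of faces. So their
barycentric subdivisions form a PL triangulation of~$W(D)$. The barycentric
subdivision of a simple $N$-polytope has $N!$ top simplices for each vertex
of the polytope. Both $P$ and the prism are simple, with $2^NN$ and $2N$
vertices respectively. The number of top simplices in $W(D)$ is therefore
\[
  N!\,m\cdot N!\,\bigl(2^NN+(2^{N-1}-1)\,2N\bigr)=(2^{N+1}-2)\,N\,(N!)^2\,m .
\]

On each end this triangulation restricts to the second barycentric
subdivision $K''$. To restore $K$, attach to each end a collar $M\times I$
that carries $K$ on one side and $K''$ on the other. Triangulate the cells
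$\tau\times I$, $\tau\in K$, in order of increasing dimension, each as the
cone on its boundary. For $\dim\tau=j$, the number $a_j$ of top simplices in
$\tau\times I$ satisfies $a_0=2$ and
\[
  a_j=1+((j+1)!)^2+(j+1)\,a_{j-1}.
\]
By induction $a_j\le4((j+1)!)^2$. Hence each collar has at most
$4(N!)^2m\le2N(N!)^2m$ top simplices.

Let $W$ be $W(D)$ with the two collars attached. It has at most
$(2^{N+1}+2)N(N!)^2m$ top simplices, each with fewer than $2^{N+1}$ faces.
Thus
\[
  \Delta(W)\le2^{N+1}(2^{N+1}+2)\,N\,(N!)^2\,m
  \le4^{N+1}\bigl((N+1)!\bigr)^2\,\Delta(M),
\]
which proves Theorem~\ref{thm:PL}. \qed

\medskip
To verify Remark~\ref{rem:bounded}, extend $q$ over the cylinders and collars
by projection to~$M$. Each $n$-simplex $\tau$ of $K$ contributes at most
$C(n)$ simplices to $W$, and $q$ maps all of them into~$\tau$. Any point of
$M$ lies in at most $\ell$ simplices $\tau$, so any vertex of $W$ lies in at
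most $C(n)\cdot\ell$ simplices.

\section{Quantitative smooth bordism}\label{sec:smooth}

In view of Proposition~\ref{prop:bordism}, we need a smooth reflection
cobordism of bounded geometry and linear volume. We will cut it out of
$M\times\R^{N+1}$ by equations $y_i^2=\psi_i$, as is usual for reflections of
a manifold with corners. In this section $C$ and $c$ denote varying positive
constants that depend only on~$n$. We use the standard comparison theorems of
Riemannian geometry~\cite{Pet}.

\subsection{Weighted distance functions}

Choose a metric on $M$ with injectivity radius at least $1$, $|{\sec}|\le1$
and volume at most $2V(M)$. Multiply lengths by $1/\eta$, where
$\eta=\eta(n)\le1/100$ will be fixed in Lemma~\ref{lem:weights}. Until then,
all constants are independent of~$\eta$. The new metric $g$ has injectivity
radius at least $100$ and $|{\sec}|\le\eta^2$. By Hessian comparison,
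\begin{equation}\label{eq:hessian}
  |\Hess d(\cdot,p)^2-2g|\le C\eta\quad\text{on the ball }B(p,10).
\end{equation}

Let $Z\subset M$ be a maximal $1$-separated set. By volume comparison there
is $N=N(n)$ such that every closed ball of radius $10$ contains at most $N$
points of~$Z$. Color $Z$ greedily by $[N]$ so that distinct points of the
same color are more than $10$ apart. Given weights $b_p\in[0,1]$ for
$p\in Z$, put
\[
  u_p(x)=d(x,p)^2+b_p .
\]
We choose the weights so that the hypersurfaces $t+u_p(x)=0$ in $M\times\R$
are uniformly transverse. The idea of perturbing weights comes from the
theory of weighted Delaunay triangulations~\cite{CDEFT}, and the local lemma
is used for a similar purpose in~\cite{BDG}.

\begin{lemma}\label{lem:weights}
For a suitable $\eta=\eta(n)$, there are weights with the following property.
Suppose $T\subset Z$ and $(x,t)\in M\times\R$ satisfy $d(x,p)<3$ and
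$|t+u_p(x)|\le\eta$ for all $p\in T$. Then at $(x,t)$,
\[
  \Bigl|\sum_{p\in T}a_p\,(dt+du_p)\Bigr|\ge\eta\,|a|
  \qquad\text{for all }a\in\R^T .
\]
\end{lemma}

\begin{proof}
Call $T$ \emph{degenerate} if the inequality fails for some unit vector $a$
at some point $x_0\in\bigcap_{p\in T}B(p,3)$. This condition does not involve
$t$ or the weights, and only degenerate sets can violate the lemma.

For each degenerate $T$, fix such $a$ and $x_0$, and put
$\varphi=\sum_pa_p\,d(\cdot,p)^2$. Then $|\sum_pa_p|<\eta$ and
$|d\varphi(x_0)|<\eta$. By~\eqref{eq:hessian}, $|\Hess\varphi|\le C\eta$ on
$B(x_0,6)$, and so $|\varphi-\varphi(x_0)|\le C\eta$ on that ball. Suppose
that some $(x,t)$ satisfies the hypothesis of the lemma for~$T$. Then
$x\in B(x_0,6)$, $|t|\le11$, and $|\sum_pa_p(t+u_p(x))|\le C\eta$. It follows
that
\begin{equation}\label{eq:bad}
  \Bigl|\varphi(x_0)+\sum_{p\in T}a_pb_p\Bigr|\le C\eta .
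\end{equation}
It therefore suffices to find weights for which \eqref{eq:bad} fails for
every degenerate~$T$.

Choose the $b_p$ independently and uniformly in $[0,1]$. Since some $|a_p|$
is at least $N^{-1/2}$, the event~\eqref{eq:bad} has probability at most
$C\eta$. It depends only on the weights of the points of~$T$. Degenerate sets
have diameter less than $6$, so each meets at most $N2^N$ others. The
Lov\'asz local lemma~\cite{EL} states that finitely many events can be
avoided simultaneously if each has probability at most $1/(4e)$ and is
mutually independent of all but at most $e$ of the others, for some integer
$e\ge1$. It applies with $e=N2^N$ once $\eta$ is small in terms of~$n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Fix $\eta$ and the weights as in Lemma~\ref{lem:weights}. Fix a smooth
nondecreasing function $\chi$ with $\chi(s)=s$ for $s\le\frac12$ and
$\chi(s)=1$ for $s\ge2$. On $M\times(-3,\infty)$ define
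\[
  \psi_i(x,t)=\prod_{p\in Z\text{ of color }i}\chi\bigl(t+u_p(x)\bigr),
  \qquad i\in[N].
\]
The factor of $p$ equals $1$ unless $d(x,p)^2<5$. So at most one factor
differs from $1$ near any point, and $\psi_i$ is smooth with gradient and
Hessian bounded by~$C$. Put $\Psi_i=y_i^2-\psi_i$ and
\[
  \widehat D=\{(x,t,y)\in M\times(-3,\infty)\times\R^N\mid
    \Psi_1=\dots=\Psi_N=0\},\qquad
  D=\widehat D\cap\{t\le3\},
\]
and let $q$ be the projection to~$M$.

Each $x$ is within distance $1$ of some $p\in Z$, and then $u_p(x)\le2$. As
$\psi_i\ge0$ on $\widehat D$, it follows that $t\ge-2$ on $\widehat D$. Also
$|y_i|\le1$ there. So $\widehat D$ is closed in $M\times\R^{N+1}$ and $D$ is
compact. The part of $\widehat D$ with $t\ge2$ is the product
$M\times[2,\infty)\times\{\pm1\}^N$.

\subsubsection*{The equations are uniformly regular}

At a point of $\widehat D$, let
\[
  \omega=\sum_ia_i\,d\Psi_i=\sum_ia_i\,(2y_i\,dy_i-d\psi_i),\qquad
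  J=\{i\mid y_i^2\le\eta\}.
\]
For $i\notin J$, the $dy_i$ component gives $|a_i|\le|\omega|/(2\sqrt\eta)$.
Hence $|\sum_{i\in J}a_i\,d\psi_i|\le C|\omega|$. For $i\in J$ there is a
point $p\in Z$ of color $i$ with $d(x,p)<3$ and $0\le t+u_p(x)\le\eta$, and
$\psi_i=t+u_p$ nearby. So Lemma~\ref{lem:weights} gives $|a_i|\le C|\omega|$
for $i\in J$ as well. We conclude that
\begin{equation}\label{eq:regular}
  \Bigl|\sum_ia_i\,d\Psi_i\Bigr|\ge c\,|a|\quad\text{on }\widehat D,
  \text{ for all }a\in\R^N .
\end{equation}

In particular $\widehat D$ is a smooth $(n+1)$-manifold with framed normal
bundle. Property~\ref{R1} follows from the product description for $t\ge2$.
Property~\ref{R2} holds with $U_i$ the union of the closed balls of radius
$3$ about the points of color~$i$. If $M$ is oriented, the framing orients
$D$. The reflection $y_i\mapsto-y_i$ preserves $\Psi$ and $q$ and reverses
the ambient orientation, so it reverses the orientation of~$D$. This
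gives~\ref{R3} up to an overall sign. Thus $D$ is a smooth reflection
cobordism of order~$N$.

\subsubsection*{Curvature and injectivity radius}

Give $\widehat D$ the induced metric, which is complete. Its second
fundamental form satisfies
$d\Psi_i(\mathrm{II}(v,v))=-\Hess\Psi_i(v,v)$. So $|\mathrm{II}|\le C$
by~\eqref{eq:regular}, and $|{\sec}|\le C$ by the Gauss equation.

A unit speed geodesic $\gamma$ of $\widehat D$ has ambient acceleration at
most~$C$. Let $r(s)$ be the squared ambient distance from $\gamma(0)$ to
$\gamma(s)$. Then $r(0)=r'(0)=0$, and Hessian comparison gives
$r''(s)\ge1-Cs$ for $0\le s\le1$. So $\widehat D$ has no geodesic loop
shorter than~$c$. By Klingenberg's lemma, the injectivity radius at a point
is at least the smaller of $\pi/\sqrt C$ and half the length of a shortest
geodesic loop there. It is therefore bounded below in terms of~$n$.

\subsubsection*{Volume}

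Take ambient normal coordinates on the ball of radius $r\le\frac12$ about a
point $z\in\widehat D$. By Rauch comparison and the Hessian bound, the metric
in these coordinates is within $Cr$ of the Euclidean one, and $d\Psi$ is
within $Cr$ of~$d\Psi_z$. So any two points $z_1,z_2$ of $\widehat D$ in this
ball satisfy $|d\Psi_z(z_1-z_2)|\le Cr\,|z_1-z_2|$. Fix $r=r(n)$ small. Then
by~\eqref{eq:regular}, the orthogonal projection to $T_z\widehat D$ is
$2$-bi-Lipschitz on the part of $\widehat D$ in the ball, and so this part
has volume at most~$C$. Since $D\subset M\times[-2,3]\times[-1,1]^N$, a
maximal $r$-separated subset of $D$, for the ambient distance, has at most
$C\vol(M,g)$ points. Hence $\vol(D)\le C\vol(M,g)\le C\cdot V(M)$.

\subsubsection*{Conclusion}

Give the $2^{N-1}-1$ cylinders of $W=W(D)$ the product metric of length~$1$.
They fit smoothly onto the product collar $\{2\le t\le3\}$ of~$D$. After the
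two ends of $W$ are extended to infinity, every ball of radius $\frac12$ is
isometric to a ball in $\widehat D$. So $W$ has $|{\sec}|\le C$, injectivity
radius at least $c$, a product collar, and volume at most $C\cdot V(M)$.
Enlarging the metric by a factor that depends only on $n$ shows that
$V(W)\le C(n)\cdot V(M)$. By Proposition~\ref{prop:bordism}, $W$ is the
required bordism. \qed

\section{\texorpdfstring{Bounds for Cheeger-Gromov
$\rho$-invariants}{Bounds for Cheeger-Gromov rho-invariants}}\label{sec:rho}

We use three standard properties of the $L^2$-signature and of $\rho^{(2)}$;
see \cite{CW}, \cite[Section~2]{Cha} and~\cite{Luc}. In (2) and (3), $E$ is a
compact oriented PL $4k$-manifold over a countable group~$G$.
\begin{enumerate}
\item $\rho^{(2)}(M,\phi)$ changes sign with the orientation of $M$, vanishes
  for trivial $\phi$, and does not change when $\phi$ is followed by an
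  injective homomorphism.
\item The sum of $\rho^{(2)}$ over the components of $\partial E$ equals
  $\sign^{(2)}_G(E)-\sign(E)$.
\item $|\sign^{(2)}_G(E)|$ is at most the von Neumann dimension of
  $H_{2k}(E,\partial E;\cN G)$, through which the intersection form factors.
  In particular it is at most the number of $2k$-cells in a CW structure on
  $E$ relative to~$\partial E$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
By (1) we may assume that the target $G$ of $\phi$ is countable. Let $D$ be
the manifold of Section~\ref{subsec:PLmodel}, with $N=4k$. By
Lemma~\ref{lem:extend} it is over $G^N$, and the homomorphism on $M_S$ is
$\delta_S\phi$. For nonempty $S$ the partial diagonal $\delta_S$ is
injective. Moreover $\sign(D)=0$, because $D$ has an orientation reversing
involution. So (1) and (2) give
\[
  \sign^{(2)}_{G^N}(D)
  =\sum_{S\ne\emptyset}(-1)^{|S|}\rho^{(2)}(M,\phi)
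  =-\rho^{(2)}(M,\phi).
\]

The $2k$-cells of $D$ outside $\partial D$ are the truncated $2k$-dimensional
cubes of~$X$. By~\eqref{eq:glue}, such a cube is specified by a
$(2k-1)$-simplex of $L$ and a sign for each of the $2k$ colors missing from
that simplex. If $\lambda$ is the number of $(2k-1)$-simplices of $L$, then
(3) gives
\[
  |\rho^{(2)}(M,\phi)|\le4^k\lambda\le4^k\binom{4k}{2k}(4k)!\cdot m .
\]

Now let $k=1$. A triangulated closed $3$-manifold with $v$ vertices and $m$
tetrahedra has $2m$ triangles and, since its Euler characteristic is zero,
$v+m$ edges. Every vertex lies in at least four tetrahedra, so $v\le m$.
Thus $L$ has $2v+4m\le6m$ vertices and $24m$ tetrahedra. The same edge count,
applied to $L$, gives $\lambda\le30m$. Hence
$|\rho^{(2)}(M,\phi)|\le120\,m$.
\end{proof}

\begin{thebibliography}{CDMW18}

\bibitem[BDH80]{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology
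of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[Ber89]{Ber} A.~J. Berrick, \emph{Universal groups, binate groups and
acyclicity}, Group theory (Singapore, 1987), de Gruyter, 1989, 253--266.

\bibitem[BDG15]{BDG} J.-D. Boissonnat, R.~Dyer and A.~Ghosh, \emph{A
probabilistic approach to reducing algebraic complexity of Delaunay
triangulations}, Algorithms -- ESA 2015, Springer, 2015.

\bibitem[Cha16]{Cha} J.~C. Cha, \emph{A topological approach to
Cheeger-Gromov universal bounds for von Neumann $\rho$-invariants}, Comm.
Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[CL24]{CL} J.~C. Cha and G.~Lim, \emph{Quantitative bordism over
acyclic groups and Cheeger-Gromov $\rho$-invariants}, arXiv:2404.11885.

\bibitem[CDMW18]{CDMW} G.~R. Chambers, D.~Dotterrer, F.~Manin and
S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc.
\textbf{31} (2018), 1165--1203.

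\bibitem[CW03]{CW} S.~Chang and S.~Weinberger, \emph{On invariants of
Hirzebruch and Cheeger-Gromov}, Geom. Topol. \textbf{7} (2003), 311--319.

\bibitem[CG85]{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann
dimension of $L^2$-cohomology and the Gauss-Bonnet theorem for open
manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CDE+00]{CDEFT} S.-W. Cheng, T.~K. Dey, H.~Edelsbrunner, M.~A.
Facello and S.-H. Teng, \emph{Sliver exudation}, J. ACM \textbf{47} (2000),
883--904.

\bibitem[Dav83]{Dav} M.~W. Davis, \emph{Groups generated by reflections and
aspherical manifolds not covered by Euclidean space}, Ann. of Math.
\textbf{117} (1983), 293--324.

\bibitem[DJW01]{DJW} M.~W. Davis, T.~Januszkiewicz and S.~Weinberger,
\emph{Relative hyperbolization and aspherical bordisms}, J. Differential
Geom. \textbf{58} (2001), 535--541.

\bibitem[EL75]{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results
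on $3$-chromatic hypergraphs and some related questions}, Infinite and finite
sets, North-Holland, 1975, 609--627.

\bibitem[FLM21]{FLM} F.~Fournier-Facio, C.~L\"oh and M.~Moraschini,
\emph{Bounded cohomology and binate groups}, arXiv:2111.04305.

\bibitem[Gai08]{Gai} A.~A. Gaifullin, \emph{Construction of combinatorial
manifolds with the prescribed sets of links of vertices}, arXiv:0801.4741.

\bibitem[Gro99]{Gro} M.~Gromov, \emph{Quantitative homotopy theory},
Prospects in mathematics (Princeton, 1996), Amer. Math. Soc., 1999, 45--49.

\bibitem[GS95]{GS} B.~H. Gross and C.~Schoen, \emph{The modified diagonal
cycle on the triple product of a pointed curve}, Ann. Inst. Fourier
\textbf{45} (1995), 649--679.

\bibitem[Lim21]{Lim21} G.~Lim, \emph{Enhanced bounds for rho-invariants for
both general and spherical $3$-manifolds}, arXiv:2103.12889.

\bibitem[Lim26]{Lim26} G.~Lim, \emph{Quantitative asphericalization and
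Gromov's linear bordism problem}, arXiv:2609.25116.

\bibitem[LW23]{LW} G.~Lim and S.~Weinberger, \emph{Bounds on Cheeger-Gromov
invariants and simplicial complexity of triangulated manifolds},
arXiv:2301.08870.

\bibitem[L\"uc02]{Luc} W.~L\"uck, \emph{$L^2$-invariants: theory and
applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[MW23]{MW} F.~Manin and S.~Weinberger, \emph{Quantitative PL
bordism}, arXiv:2311.16389.

\bibitem[Pet16]{Pet} P.~Petersen, \emph{Riemannian geometry}, third edition,
Springer, 2016.

\bibitem[Var85]{Var} K.~Varadarajan, \emph{Pseudo-mitotic groups}, J. Pure
Appl. Algebra \textbf{37} (1985), 205--213.

\bibitem[Whi78]{Whi} G.~W. Whitehead, \emph{Elements of homotopy theory},
Springer, 1978.

\end{thebibliography}

\end{document}
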